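# A short proof of the classification of locally homogeneous affine connections on compact surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillot and Sánchez Godinez classified the locally homogeneous affine connections, with arbitrary torsion, on compact orientable surfaces. Their proof starts from Lie's classification of transitive Lie algebras of vector fields in the plane. We give a direct proof that uses no local classification, no Killing fields and no theory of $(G,X)$-structures. Its ingredients are Stokes' theorem, the rank of one $2\times2$ matrix, and the generalized eigenspaces of two commuting $3\times3$ matrices.

## 1. Introduction

Everything is $C^\infty$. An affine connection $\nabla$ on a surface $S$ is *locally homogeneous* if, for all $p,q\in S$, some diffeomorphism between neighbourhoods of $p$ and $q$ sends $p$ to $q$ and preserves $\nabla$. Such maps are called *local isometries*. They need not preserve orientation.

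**Theorem** (Guillot–Sánchez Godinez [GS]). *Let $\nabla$ be a locally homogeneous affine connection on a compact connected orientable surface $S$ without boundary. Then at least one of the following holds.*

1. *$\nabla$ is torsion-free and flat.*
2. *$\nabla$ is the Levi-Civita connection of a Riemannian metric of constant curvature on $S$.*
3. *$S$ is the quotient of $\mathbf R^2$ by a lattice of translations, and $\nabla$ is induced by a translation-invariant connection on $\mathbf R^2$.*

### Previous work

Opozda [O1] proved that $S$ is a torus unless (2) holds. Dumitrescu [D] proved that a locally homogeneous unimodular connection on a torus is complete and, up to a finite cover, homogeneous.

The only proof of the full theorem that I know is the one in [GS]. It goes through nineteen families in Lie's tables and solves the Killing equations to find the possible Killing algebras. It then invokes a result of Dumitrescu and Guillot [DG] to put a $(G,X)$-structure on a finite cover, and studies each model separately. The models come from $\mathbf R^2$, $\mathfrak{aff}(\mathbf R)$, $\mathfrak{so}(3)$, three actions of $\mathfrak{sl}(2,\mathbf R)$, and a family of four-dimensional algebras. The last family also requires the full isometry group, a classification of holonomies, the Poincaré–Bendixson theorem and a descent from a double cover.

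The local classification is due to Opozda [O2] and, with torsion, to Arias-Marco and Kowalski [AK]. Brozos-Vázquez, García-Río and Gilkey [BGG] gave a shorter proof of it through the Killing equations. They quote the compact theorem without reproving it.

### What is new

The contribution of this note is the proof, which makes two simplifications.

- The local classification and the list of models are replaced by one trichotomy. Consider the linear stabilizer of the torsion, the Ricci tensor and their first covariant derivatives at a point. Either it is finite (§3), or its Lie algebra contains a matrix of rank two (§4), or one of rank one (§5). Stokes' theorem settles the first two cases.
- In the third case, the translation coordinates are written down from a generalized eigenfunction of $\pi_1(S)$ in the solution space of one linear equation. This replaces the whole analysis of the four-dimensional groups.

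Several ideas have earlier sources. Reducing the frame bundle by means of the curvature and its derivatives goes back to Singer [S], and the curvature approach to homogeneous affine surfaces is Opozda's [O1, O2]. Stokes' theorem is applied to invariant forms in [D]. Equation (5) below is classical in projective differential geometry, and it is used for local questions in [BGGV, GV]. The commutativity of $\pi_1(S)$ is also exploited in [GS], whose discriminant corresponds to $-4\kappa$ below.

No result of these papers is assumed. Besides basic differential geometry, we use two textbook facts:

- A real algebraic group has finitely many connected components.
- An orbit of a smooth Lie group action is an initial submanifold. That is, a smooth map into the ambient manifold with values in the orbit is smooth as a map into the orbit [KMS, §5].

## 2. Preliminaries

On a surface, the torsion and curvature are determined by a 1-form $\tau$ and by the Ricci tensor $\rho$:

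$$T(X,Y)=\tau(X)Y-\tau(Y)X,\qquad R(X,Y)Z=\rho(Y,Z)X-\rho(X,Z)Y. \tag{1}$$

By homogeneity, a pointwise condition that is preserved by local isometries holds everywhere once it holds at one point. Fix $p\in S$. From now on we assume that $\nabla$ is not both torsion-free and flat, so $\tau_p$ and $\rho_p$ are not both zero.

**Lemma.** *On a compact orientable surface without boundary, every exact 2-form has a zero. So does the curvature of every connection on a real line bundle.*

*Proof.* The first statement follows from Stokes' theorem. For the second, choose a fibre metric. Local unit sections $\sigma$ are unique up to sign, so $\nabla\sigma=\alpha\otimes\sigma$ defines a global 1-form $\alpha$. The curvature is $d\alpha$. ∎

By (1), the line bundle $\Lambda^2TS$ has curvature
$$\operatorname{tr}R(X,Y)=\rho(Y,X)-\rho(X,Y).$$
This form vanishes somewhere, hence everywhere. Thus **$\rho$ is symmetric**.

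Put $J=(\tau,\rho,\nabla\tau,\nabla\rho)$, and let $H\subset GL(T_pS)$ be the stabilizer of $J_p$. It is a real algebraic group. So either $H$ is finite, or its Lie algebra contains an endomorphism $\xi\ne0$ of $T_pS$, of rank two or one.

In the latter cases $\tau_p\circ\xi=0$. Moreover, a symmetric form $\beta$ preserved by the group $\exp(\mathbf R\xi)$ satisfies $\beta(\xi X,Y)+\beta(X,\xi Y)=0$. Since the dimension is two,

$$\beta(\xi\,\cdot,\cdot)\ \text{ is skew, hence either zero or nondegenerate.} \tag{2}$$

## 3. The stabilizer is finite

Fix a frame at $p$ and use it to regard $H$ as a subgroup of $GL(2,\mathbf R)$. Let $w$ be the list of components of $J_p$ in this frame. Call a frame at any point of $S$ *adapted* if $J$ has components $w$ in it.

The set $P$ of adapted frames is a finite covering of $S$. Indeed, by homogeneity the components of $J$ define a map from the frame bundle into the orbit $GL(2,\mathbf R)\cdot w$. This map is smooth, and on each fibre it is an $|H|$-sheeted covering of the orbit. By the implicit function theorem, the preimage $P$ of $w$ is a surface that meets every fibre transversally, in $|H|$ points.

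The surface $P$ carries the pulled-back connection and a tautological frame field, with dual coframe $\omega^1,\omega^2$. Write $d\omega^k=f_k\,\omega^1\wedge\omega^2$. Local isometries of $S$ lift to $P$ and preserve these data. Hence the functions $f_k$, and the coefficients of the connection in this frame, take all their values on the finite fibre over $p$. They are therefore locally constant. The Lemma, applied to each component of $P$, gives $f_1=f_2=0$.

So adapted frame fields on $S$ are locally coordinate frames, and in these coordinates $\nabla$ has constant Christoffel symbols.

Two adapted frames at a point differ by an element of the finite group $H$. An $H$-invariant inner product on $\mathbf R^2$ therefore defines a Riemannian metric $g$ on $S$, with constant coefficients in the same coordinates. Thus $g$ is flat, and the tensor $\nabla-\nabla^g$ is $\nabla^g$-parallel.

A compact orientable flat surface is the quotient of the Euclidean plane by a lattice, since an orientation-preserving plane isometry without fixed points is a translation. A parallel tensor lifts to a constant tensor on the plane. This gives conclusion (3).

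## 4. The matrix $\xi$ has rank two

Since $\tau_p\circ\xi=0$, we have $\tau=0$, and so $\rho_p\neq0$. By (2), $\rho$ is nondegenerate.

The matrix $\xi$ is skew-adjoint for $\rho_p$, so its complex eigenvalues are $\pm\mu$ with $\mu\neq0$. On covariant 3-tensors it has eigenvalues $\pm\mu$ and $\pm3\mu$, none of which is zero. Since it annihilates $(\nabla\rho)_p$, we get $\nabla\rho=0$. Hence $\nabla$ is the Levi-Civita connection of $\rho$.

Suppose that $\rho$ is indefinite. Its two null line fields are parallel, and the orientation of $S$ distinguishes them globally. If $X$ and $Y$ span them locally, (1) gives
$$R(X,Y)X=\rho(X,Y)X\neq0 .$$
So the first null line bundle has nowhere vanishing curvature, contrary to the Lemma.

Therefore $\rho$ or $-\rho$ is a Riemannian metric, of curvature $1$ or $-1$ respectively. This gives conclusion (2).

## 5. The matrix $\xi$ has rank one

For a 1-form $\theta$ we write $\theta^2=\theta\otimes\theta$.

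### Step 1. A closed 1-form

Now $\beta(\xi\,\cdot,\cdot)$ is degenerate, so it is zero by (2). Thus every symmetric form preserved by $\exp(\mathbf R\xi)$ is a multiple of the square of a covector with kernel $\operatorname{im}\xi$. This applies to $\rho_p$. The form $\tau_p$ also vanishes on $\operatorname{im}\xi$.

If $\tau\ne0$, put $\theta=\tau$. Otherwise $\rho$ has rank one, and we define $\theta$ locally, up to sign, by $\rho=\pm\theta^2$. In both cases $\theta$ has no zeros, local isometries preserve it up to sign, and $\ker\theta_p=\operatorname{im}\xi$.

The form $\theta$ is single-valued on a cover of degree at most two. By the Lemma $d\theta$ has a zero there, so $d\theta=0$ everywhere. Since $\tau$ is a multiple of $\theta$,
$$(\nabla_X\theta)(Y)-(\nabla_Y\theta)(X)=d\theta(X,Y)-\theta(T(X,Y))=0 .$$
So $\nabla\theta$ is symmetric.

The group $\exp(\mathbf R\xi)$ preserves $\theta_p$ and $J_p$, and hence $(\nabla\theta)_p$. This is clear if $\theta=\tau$. In the other case, the identity $\nabla_X\rho=\pm(\nabla_X\theta\otimes\theta+\theta\otimes\nabla_X\theta)$ determines $\nabla\theta$ from $\theta$ and $\nabla\rho$.

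On the universal cover $\tilde S$ we therefore have

$$\theta=dy,\qquad \tau=a\,\theta,\qquad \rho=b\,\theta^2,\qquad \nabla\theta=c\,\theta^2 \tag{3}$$

for smooth functions $y,a,b,c$. By homogeneity $|a|,|b|,|c|$ are constant, so $a,b,c$ are constant.

Since $S$ carries the line field $\ker\theta$, it is a torus, and its deck group is $\Gamma\cong\mathbf Z^2$. Each $\gamma\in\Gamma$ satisfies $\gamma^*y=\pm y+t_\gamma$ for a constant $t_\gamma$.

The minus sign never occurs. If it did for some $\gamma_0$, we could add a constant to $y$ so that $\gamma_0^*y=-y$. Commutation with $\gamma_0$ would then force $t_\gamma=0$ for every $\gamma$. So $y^2$ would descend to $S$, and $dy$ would vanish at its positive maximum, which is impossible.

Hence $\theta$ is defined on $S$, and
$$\gamma^*y=y+t_\gamma$$
for a homomorphism $t:\Gamma\to\mathbf R$. This homomorphism is nonzero, since otherwise $y$ would have a maximum.

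Choose a vector field $V$ on $S$ with $\theta(V)=1$. Its lift to $\tilde S$ is complete, and its flow identifies $\tilde S$ with the product of $\mathbf R$ and any level set of $y$. So **$y:\tilde S\to\mathbf R$ is onto and has connected level sets**.

### Step 2. A linear equation

Define a connection $D=\nabla+B$ on $S$ by
$$B_XY=r\,\theta(X)Y+s\,\theta(Y)X,\qquad r=\tfrac12(c-a),\quad s=\tfrac12(c+a).$$
By (3), its torsion form is $(a+r-s)\theta=0$, and $D\theta=(c-r-s)\theta^2=0$. In particular $DB=0$, so $R(X,Y)=R^D(X,Y)+[B_X,B_Y]$. Using (1), we obtain

$$R^D(X,Y)Z=\kappa\,\theta(Z)\big(\theta(Y)X-\theta(X)Y\big),\qquad \kappa=b-s^2. \tag{4}$$

Let $E$ be the space of real functions $f$ on $\tilde S$ satisfying

$$D\,df=-\kappa f\,\theta^2. \tag{5}$$

Through $f\mapsto(df,f)$, these correspond to the parallel sections of $T^*\tilde S\oplus\mathbf R$ for the connection
$$\mathcal D_X(\eta,f)=\big(D_X\eta+\kappa f\,\theta(X)\,\theta,\ \ Xf-\eta(X)\big).$$
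The curvature of $\mathcal D$, applied to $(\eta,f)$, has the two components
$$-\eta\circ R^D(X,Y)+\kappa\big(\theta(Y)\eta(X)-\theta(X)\eta(Y)\big)\theta$$
and
$$(D_X\eta)(Y)-(D_Y\eta)(X)-d\eta(X,Y).$$
The first vanishes by (4), and the second because $D$ is torsion-free. So $\mathcal D$ is flat. Hence $\dim E=3$, and $f\mapsto(df_q,f(q))$ is an isomorphism $E\to T_q^*\tilde S\oplus\mathbf R$ for every $q\in\tilde S$.

The space $E$ contains the plane
$$K=\{h(y):\ h''+\kappa h=0\},$$
which this isomorphism maps onto $\mathbf R\theta_q\oplus\mathbf R$. Consequently, for any $x\in E\setminus K$, the form $dx\wedge dy$ has no zeros. So $x$ is strictly monotone along each of the connected level curves of $y$, and

$$(x,y):\tilde S\to\mathbf R^2\ \text{ is an open embedding.} \tag{6}$$

### Step 3. The second translation coordinate

We now find a function $u$ on $\tilde S$ with the following property.

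> $(*)$ The form $du$ is $\Gamma$-invariant, $du\wedge dy$ has no zeros, and $D\,du$ has constant coefficients in the coframe $(du,dy)$.

The group $\Gamma$ acts on $E$ by pullback and preserves $K$. Let $\lambda_\gamma$ be the scalar by which $\gamma$ acts on the line $E/K$. For $x\in E\setminus K$ we have $\gamma^*(dx\wedge dy)=\lambda_\gamma\,dx\wedge dy$. Since $S$ is orientable, $\lambda_\gamma>0$.

Since $\Gamma$ is abelian, the joint generalized eigenspace
$$E_\lambda=\bigcap_{\gamma\in\Gamma}\ker(\gamma^*-\lambda_\gamma)^3$$
is invariant and maps onto $E/K$. Choose $x\in E_\lambda\setminus K$ and put $K_\lambda=K\cap E_\lambda$. Then

$$\gamma^*x-\lambda_\gamma x\in K_\lambda\qquad\text{for all }\gamma\in\Gamma. \tag{7}$$

**Suppose first that $K_\lambda=0$**, so that $\gamma^*x=\lambda_\gamma x$. A homomorphism $\mathbf Z^2\to\mathbf R$ cannot be injective with discrete image, so there are elements $\gamma_n\ne1$ with $t_{\gamma_n}\to0$. If $x(q)=0$, then $\gamma_nq\to q$ by (6). This is impossible for nontrivial deck transformations.

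So $x$ has no zeros, and we put $u=\log|x|$. Then $\gamma^*u-u$ is constant, and (5) gives
$$D\,du=-du^2-\kappa\,dy^2 .$$
Thus $(*)$ holds.

**Suppose now that $K_\lambda\neq0$.** Then each $\lambda_\gamma$ is an eigenvalue of translation by $t_\gamma$ on $K$.

- *The case $\kappa>0$ is impossible.* The eigenvalues on $K$ are $e^{\pm i\sqrt\kappa\,t_\gamma}$. Since $\lambda_\gamma>0$, we get $\lambda_\gamma=1$ and $\sqrt\kappa\,t_\gamma\in2\pi\mathbf Z$ for all $\gamma$. As $\Gamma\cong\mathbf Z^2$, some $\gamma\ne1$ has $t_\gamma=0$. By (7), it acts as $(x,y)\mapsto(x+h(y),y)$ with $h''+\kappa h=0$. The function $h$ has a zero and $y$ is onto. So $\gamma$ has a fixed point by (6), a contradiction.

- *If $\kappa=-m^2<0$*, then $K$ has the basis $e^{\pm my}$, on which $\Gamma$ acts by the distinct characters $e^{\pm mt_\gamma}$. For a suitable sign of $m$ we have $\lambda_\gamma=e^{mt_\gamma}$ and $K_\lambda=\mathbf Re^{my}$. Put $u=e^{-my}x$. By (7), $\gamma^*u-u$ is constant, and (5) gives
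$$D\,du=-m\,(du\otimes dy+dy\otimes du).$$
Thus $(*)$ holds.

- *If $\kappa=0$*, then $K$ has the basis $1,y$, and $\lambda_\gamma=1$. So $\gamma^*x=x+A_\gamma y+C_\gamma$ for constants $A_\gamma,C_\gamma$. The relation $\gamma^*\delta^*x=\delta^*\gamma^*x$ reads $A_\gamma t_\delta=A_\delta t_\gamma$. Since $t\ne0$, there is a constant $m$ with $A_\gamma=mt_\gamma$ for all $\gamma$. Put $u=x-\frac12my^2$. Then $\gamma^*u-u$ is constant, and
$$D\,du=-m\,dy^2 .$$
Thus $(*)$ holds.

### Step 4. Conclusion

By $(*)$ and $D\,dy=0$, the connection $D$ has constant Christoffel symbols in the coordinates $(u,y)$. So does $\nabla=D-B$.

The fields $\partial_u,\partial_y$ descend to commuting, everywhere independent vector fields on the compact surface $S$. Their flows define an action of $\mathbf R^2$ whose orbits are open, so the action is transitive. The stabilizer $\Lambda$ of a point is discrete and cocompact. Hence $S=\mathbf R^2/\Lambda$, and $\nabla$ lifts to a connection on $\mathbf R^2$ with constant Christoffel symbols. This gives conclusion (3) and completes the proof of the Theorem. ∎

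## 6. A remark on the hypothesis

The proof needs only the following pointwise assumption: any two tangent spaces are related by a linear isomorphism preserving $T$, $R$ and their first two covariant derivatives.

Indeed, outside §3, homogeneity was applied only to quantities determined pointwise by $J$. In §3, let $M_i$ be the matrix of $\nabla_{e_i}$ in an adapted frame field $(e_1,e_2)$. The components of $\nabla_{e_i}J$ are $M_i\cdot w$, and under the weaker assumption they still take finitely many values on $P$. The linear map $M\mapsto M\cdot w$ is injective because $H$ is finite. So the $M_i$ are locally constant. The torsion has constant components, so the $f_k$ are locally constant too, and the argument continues unchanged.

For the relation between such assumptions and local homogeneity in the torsion-free case, see [KOV].

## References

[AK] T. Arias-Marco, O. Kowalski, *Classification of locally homogeneous affine connections with arbitrary torsion on 2-dimensional manifolds*, Monatsh. Math. 153 (2008), 1–18.

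[BGG] M. Brozos-Vázquez, E. García-Río, P. Gilkey, *On distinguished local coordinates for locally homogeneous affine surfaces*, arXiv:1901.03523.

[BGGV] M. Brozos-Vázquez, E. García-Río, P. Gilkey, X. Valle-Regueiro, *A natural linear equation in affine geometry: the affine quasi-Einstein equation*, arXiv:1705.08352.

[D] S. Dumitrescu, *Locally homogeneous rigid geometric structures on surfaces*, Geom. Dedicata 160 (2012); arXiv:0907.4072.

[DG] S. Dumitrescu, A. Guillot, *Quasihomogeneous analytic affine connections on surfaces*, arXiv:1304.5502.

[GS] A. Guillot, A. Sánchez Godinez, *A classification of locally homogeneous affine connections on compact surfaces*, Ann. Global Anal. Geom. 46 (2014); arXiv:1404.5249.

[GV] P. Gilkey, X. Valle-Regueiro, *Applications of PDEs to the study of affine surface geometry*, arXiv:1806.06789.

[KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

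[KOV] O. Kowalski, B. Opozda, Z. Vlášek, *Curvature homogeneity of affine connections on two-dimensional manifolds*, Colloq. Math. 81 (1999), 123–139.

[O1] B. Opozda, *Locally homogeneous affine connections on compact surfaces*, Proc. Amer. Math. Soc. 132 (2004), 2713–2721.

[O2] B. Opozda, *A classification of locally homogeneous connections on 2-dimensional manifolds*, Differential Geom. Appl. 21 (2004), 173–198.

[S] I. M. Singer, *Infinitesimally homogeneous spaces*, Comm. Pure Appl. Math. 13 (1960), 685–697.
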